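\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Sol}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\allowdisplaybreaks

\begin{document}
\title[Steady inviscid limit]{Blow-up of the kinetic energy\\ in the steady inviscid limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we consider the vanishing viscosity limit of the stationary Navier--Stokes equations with no-slip walls, for a fluid pumped at a fixed flux through rings placed in a closed vessel. For every smooth axisymmetric geometry of this kind, we prove that the kinetic energy of every axisymmetric solution tends to infinity as the viscosity $\nu$ tends to zero. These solutions therefore have no inviscid limit, even weakly in $L^2$. If the fluid region avoids the axis, the energy is at least $c\nu^{-1/6}$. Nothing is assumed about separation or about the streamlines. The main ingredient, valid also in plane domains, is a bound of the Dirichlet integral in terms of the kinetic energy which is uniform for small $\nu$.
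\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This work concerns the limit $\nu\to0$ for the stationary Navier--Stokes equations in a bounded domain $\Omega$ which is not simply connected:
\begin{equation}\label{NS}
\begin{cases}
u\cdot\nabla u+\nabla p=\nu\Delta u&\text{in }\Omega,\\
\dv u=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $u$ is the velocity, $\nu>0$ is the viscosity, and $\nabla p$ is a curl-free vector field. The pressure $p$ itself may change by a constant along a closed circuit. This constant is the head of an ideal pump. It is unknown, and the datum is the flux of fluid around the circuit. The problem is the analogue, for a closed loop, of the flow at constant flux in a periodic pipe; see \cite{HRT} for flux and pressure conditions in general.

To determine the inviscid limit of steady viscous flows is a classical problem, which appears in the list of Yudovich \cite{Y}. The limit is expected to be a steady Euler flow, joined to the walls by the boundary layers of Prandtl \cite{P}. When these layers separate, the usual candidates are the free streamline flows of Helmholtz and Kirchhoff, and the flows of Batchelor \cite{B1,B2}, where vortex sheets enclose recirculating eddies. All these pictures take for granted that the velocity, measured in the units given by the data, has locally bounded energy. The a priori estimates of the existence theory, from Leray and Hopf to Korobkov--Pileckas--Russo \cite{KPR1}, do not give this, since they are not uniform in $\nu$.

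The rigorous results are mostly of two kinds. The first kind constructs solutions near a given Euler--Prandtl expansion. For flows along a plate we refer to Guo--Nguyen \cite{GN}, G\'erard-Varet--Maekawa \cite{GM}, Guo--Iyer \cite{GI} and Iyer--Masmoudi \cite{IM}. For flows driven by moving walls we refer to Fei--Gao--Lin--Tao \cite{F1,F2} and Jia--Tao \cite{JT}; see also \cite{DIN}. The second kind assumes convergence and identifies the limit. It goes back to \cite{P,B1}. Recently Gui--Xie--Xu \cite{GXX} classified, in bounded plane domains and in periodic strips, all the classical Euler flows which are limits in $L^\infty_{\rm loc}\cap H^1_{\rm loc}$.

Neither kind answers the following basic question: \emph{if the domain and the flux are fixed, do steady solutions keep a bounded energy as $\nu\to0$, so that at least a weak limit exists?} We will show that they do not. The energy blows up in every axisymmetric domain in which a flux can be prescribed through a ring, and it does so for all axisymmetric solutions. We know of no earlier example of this behavior.

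We work in one of the following two settings.
\begin{itemize}
\item[(P)] $\Omega\subset\R^2$ is a smooth bounded domain, with coordinates denoted by $(r,z)$. We set $\Sigma=\Omega$ and $\rho=1$.
\item[(A)] $\Omega\subset\R^3$ is a smooth bounded domain of revolution about the $z$-axis, and $u=u_r(r,z)e_r+u_z(r,z)e_z$. We set $\Sigma=\{(r,z);\ r>0,\ (r,0,z)\in\Omega\}$ and $\rho=r$.
\end{itemize}
In both settings we identify $u$ with the plane field $(u_r,u_z)$, extended by zero outside $\Sigma$.

{\bf The flux data.} Let $K_0$ be the unbounded component of $\R^2\setminus\Sigma$, and let $K_1,\dots,K_N$ be the bounded ones. We assume $N\ge1$. In the setting (A) each $K_j$, $j\ge1$, is the section of a solid ring; the simplest example is a ball from which a solid torus has been removed. The stream function is defined by
$$
\rho u=\nabla^\perp\psi=(-\partial_z\psi,\partial_r\psi),\qquad \psi|_{K_0}=0.
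$$
It is constant on each $K_j$, and we prescribe
\begin{equation}\label{flux}
\psi|_{K_j}=Q_j,\quad 1\le j\le N,\qquad Q=(Q_1,\dots,Q_N)\ne0,
\end{equation}
where $Q$ is independent of $\nu$. In the setting (A), the volume flux through the $j$-th ring is $2\pi Q_j$. We denote by $\Sol_\nu$ the set of solutions $u\in C^\infty(\overline\Omega)$ of \eqref{NS}--\eqref{flux} in the setting under consideration.

Our main result is the following.

\begin{theorem}\label{main}
In the setting {\rm(A)}, the set $\Sol_\nu$ is nonempty for every $\nu>0$, and
\begin{equation}\label{blowup}
\lim_{\nu\to0}\ \inf_{u\in\Sol_\nu}\int_\Omega|u|^2\,dx=+\infty.
\end{equation}
If moreover $\overline\Omega$ does not meet the axis, there exists $c=c(\Omega,Q)>0$ such that
\begin{equation}\label{rate}
\int_\Omega|u|^2\,dx\ge c\,\nu^{-1/6},\qquad \nu\int_\Omega|\nabla u|^2\,dx\ge c\,\nu^{1/2}
\end{equation}
for all $0<\nu\le1$ and all $u\in\Sol_\nu$.
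\end{theorem}

The proof rests on an estimate which holds up to the walls and is uniform in the viscosity.

\begin{theorem}\label{uniform}
Consider the setting {\rm(P)} or {\rm(A)}. For every $E_0>0$ there exist $\nu_0,C_0>0$ such that, for $0<\nu\le\nu_0$ and $u\in\Sol_\nu$,
$$
\|u\|^2_{L^2(\Omega)}\le E_0\quad\Longrightarrow\quad\|\nabla u\|^2_{L^2(\Omega)}\le C_0.
$$
If $\inf_\Sigma\rho>0$, there exist $c_0,C>0$, depending only on $\Omega$ and $Q$, such that
\begin{equation}\label{cubic}
\|\nabla u\|_{L^2(\Omega)}\le C\|u\|^3_{L^2(\Omega)}\qquad\text{whenever}\quad u\in\Sol_\nu,\quad \nu\|u\|^6_{L^2(\Omega)}\le c_0.
\end{equation}
\end{theorem}

\begin{remark}\mbox{}
\begin{itemize}
\item[1.] The normalization matters. Under a fixed force, even the Poiseuille flow grows like $\nu^{-1}$. Here the flux fixes the unit of velocity, and the Stokes flow and the potential flow with the fluxes \eqref{flux} do not depend on $\nu$. For one ring, \eqref{rate} says by scaling that $\|u\|_{L^2}\ge c|Q|\,{\rm Re}^{1/12}$ when ${\rm Re}=|Q|/\nu\ge1$.
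\item[2.] A family of solutions which develops a Prandtl layer or a vortex sheet is unbounded in $H^1$. By Theorem \ref{uniform}, this never happens at bounded energy for the problem \eqref{NS}--\eqref{flux}, in the plane as well as in the axisymmetric case.
\item[3.] The absence of swirl in {\rm(A)} is automatic. If $u$ is axisymmetric and $\nabla p$ has no azimuthal component, then $\Gamma=ru_\vartheta$ satisfies $u\cdot\nabla\Gamma=\nu(\partial_r^2-r^{-1}\partial_r+\partial_z^2)\Gamma$ and vanishes on $\partial\Sigma$. Hence $\Gamma=0$ by the maximum principle.
\item[4.] The conclusion \eqref{blowup} fails in a round plane annulus, where the circular Stokes flow belongs to $\Sol_\nu$ for all $\nu$. We do not decide whether it holds in other plane domains, nor whether the domains of Theorem \ref{main} carry non-axisymmetric solutions of bounded energy. The exponents in \eqref{rate} are not claimed to be optimal.
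\end{itemize}
\end{remark}

The plan is the following. Section \ref{s2} describes the method and collects the basic identities. In Section \ref{s3} we estimate the head of the pump by means of the flow between two closed streamlines. Theorem \ref{uniform} is deduced in Section \ref{s4}. We prove \eqref{blowup} in Section \ref{s5} and \eqref{rate} in Section \ref{s6}. The appendices contain some standard inequalities and the existence of solutions.

\smallskip\noindent
{\bf Notations:} The constants $C,c>0$ may depend on $\Omega$ and $Q$, but never on $\nu$ or on the solution. In what follows $\nabla$, $\dv$ and integrals refer to the plane variables $(r,z)$, unless the domain $\Omega$ is indicated. We set $(a,b)^\perp=(-b,a)$ and
$$
\omega=\partial_ru_z-\partial_zu_r=\dv(\rho^{-1}\nabla\psi),\qquad E=\int_\Sigma\rho|u|^2,\qquad D=\int_\Sigma\rho\,\omega^2.
$$
Thus $E$ and $D$ equal $\|u\|^2_{L^2(\Omega)}$ and $\|\nabla u\|^2_{L^2(\Omega)}$, up to the factor $2\pi$ in the setting (A). Finally, $\Q=\{0,Q_1,\dots,Q_N\}$ is the set of values of $\psi$ outside $\Sigma$.

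\section{Preliminary}\label{s2}

\noindent{\bf The obstacles and the method.} A no-slip wall creates vorticity, and the vorticity equation has no usable boundary condition. We therefore make no estimate near the walls. The total dissipation equals the power of the pumps, and the head of a pump is the diffusive flux of vorticity across any closed streamline around it. This is the integral condition of Batchelor \cite{B1}, with a multivalued pressure. As in \cite{GXX}, we use it after averaging over the streamlines.

To estimate this flux we need to know that the vorticity cannot be large on a small part of a streamline only. For a passive scalar in a fixed smooth flow, estimates of this type are familiar \cite{FKR,BKNR}. Here the flow is unknown, and its streamlines may be very long or may pass near stagnation points. We use only test functions of the stream function and of the vorticity. Against them the convection term either cancels or is a Jacobian, whose integral does not depend on the shape of the streamlines. The curves which bound the region of integration come from the maximum principle, in the spirit of Amick \cite{A}. This leads to $D\le CE^3$. The exponent is that of a Poiseuille jet of unit flux and width $\delta$, for which $E\approx\delta^{-1}$ and $D\approx\delta^{-3}$.

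A sequence of solutions with bounded energy would then converge to an Euler flow in $H^1_0(\Omega)$ with nonzero flux. In the setting (A) a virial identity excludes such a flow. A quantitative form of this identity gives the rates.

\smallskip\noindent{\bf The vorticity equation and the head of the pumps.} For $u\in\Sol_\nu$ we set
$$
\xi=\frac\omega\rho,\qquad J=\rho^{-1}\nabla(\rho\omega)=\rho\nabla\xi+2\xi\nabla\rho,\qquad V=\nu J-\xi\nabla^\perp\psi.
$$
These functions are smooth on $\overline\Sigma$. Let $G_j=\int_{\partial K_j}V\cdot n$, where $n$ points out of $K_j$. For $S\subset\{1,\dots,N\}$ we write $G_S=\sum_{j\in S}G_j$.

\begin{lemma}\label{basic}
For $u\in\Sol_\nu$ we have $\dv V=0$ in $\Sigma$, that is,
\begin{equation}\label{vort}
\nabla^\perp\psi\cdot\nabla\xi=\nu\dv J,
\end{equation}
and
\begin{equation}\label{power}
\nu D=\sum_{j=1}^NQ_jG_j.
\end{equation}
Moreover, for $\lambda\in\R$, no component of $\{\xi>\lambda\}$ or of $\{\xi<\lambda\}$ is relatively compact in $\Sigma$.
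\end{lemma}

\begin{proof}
In both settings, $u\cdot\nabla u=\frac12\nabla|u|^2-\xi\nabla\psi$, and the vector Laplacian of $u$ is $J^\perp$. So the first equation of \eqref{NS} reads
$$
\nabla\big(p+\tfrac12|u|^2\big)=V^\perp .
$$
The left side is curl-free, which gives $\dv V=0$. We also see that $G_j$ is the increment of $p$ along $\partial K_j$.

By \eqref{flux} and the divergence theorem, $\int_\Sigma V\cdot\nabla\psi=-\sum Q_jG_j$. On the other hand $\nabla\psi=0$ on $\partial\Sigma$, so that
$$
\int_\Sigma V\cdot\nabla\psi=\nu\int_\Sigma\nabla(\rho\omega)\cdot\rho^{-1}\nabla\psi=-\nu D.
$$
This is \eqref{power}. Finally $\dv J=\rho(\partial_r^2+\partial_z^2)\xi+3\nabla\rho\cdot\nabla\xi$. Hence \eqref{vort} is an elliptic equation for $\xi$ with no term of order zero, and the last assertion is the maximum principle.
\end{proof}

Consequently, if a smooth Jordan curve in $\Sigma$ encloses exactly the sets $K_j$ with $j\in S$, then the outward flux of $V$ across it is $G_S$.

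\section{The estimate between two streamlines}\label{s3}

Let $u\in\Sol_\nu$. We call \emph{band} a closed annular region $\A\subset\Sigma$ with the following properties: it is bounded by two disjoint smooth Jordan curves, $\psi$ takes constant values $a<b$ on these curves, and the inner curve encloses at least one $K_j$. The number $b-a$ is the \emph{width} of the band. We put $G_\A=G_S$, where $S$ is the set of indices of the enclosed $K_j$. Inside a band, $\psi$ may have critical points and may leave the interval $[a,b]$.

\begin{proposition}\label{band}
Let $h,\rho_0>0$, and let $\A$ be a band of width at least $h$ on which $\rho\ge\rho_0$. Set
$$
d=\|\xi\|_{L^2(\A)},\qquad e=1+\|\nabla\psi\|^2_{L^2(\A)},\qquad q=1+\|\nabla\psi\|^2_{L^4(\A)}.
$$
If $\nu e\le1$, then
\begin{equation}\label{head}
|G_\A|\le C\nu\,d\,e\,\big(\sqrt e+\sqrt\nu\,q\big),
\end{equation}
where $C$ depends only on $\Omega$, $h$ and $\rho_0$.
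\end{proposition}

The proof is divided into three lemmas. In this section the constants may depend on $h$ and $\rho_0$, and $\|\cdot\|_p$ is the norm of $L^p(\A)$. We set
$$
l=\frac{b-a}{13},\qquad \mathcal B=\A\cap\{a+l\le\psi\le b-l\}.
$$

\begin{lemma}\label{cacc}
Let $\zeta$ be a smooth function supported in $\A$ such that $\nabla^\perp\psi\cdot\nabla\zeta=0$. Then
\begin{equation}\label{cacc1}
\|\zeta\nabla\xi\|_2+\|\zeta J\|_2\le C\big(\|\xi\nabla\zeta\|_2+\|\xi\zeta\|_2\big).
\end{equation}
Moreover,
\begin{equation}\label{rough}
\|\nabla\xi\|_{L^2(\mathcal B)}+\|J\|_{L^2(\mathcal B)}\le C\,d\,q.
\end{equation}
\end{lemma}

\begin{proof}
We multiply \eqref{vort} by $\zeta^2\xi$. The convection term becomes $\frac12\dv(\zeta^2\xi^2\nabla^\perp\psi)$ and has zero integral. Therefore
$$
\int(\rho\nabla\xi+2\xi\nabla\rho)\cdot(\zeta^2\nabla\xi+2\zeta\xi\nabla\zeta)=0,
$$
and \eqref{cacc1} follows from Young's inequality.

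Take $\eta\in C_c^\infty((a,b))$ with $0\le\eta\le1$, $|\eta'|\le C$ and $\eta=1$ on $[a+l,b-l]$. Let $\sigma=\eta(\psi)$ in $\A$ and $\sigma=0$ elsewhere, and put $X=\|\sigma\xi\nabla\psi\|_2$. By \eqref{cacc1} with $\zeta=\sigma^2$,
\begin{equation}\label{rough2}
\|\sigma^2\nabla\xi\|_2+\|\sigma^2J\|_2\le C(X+d).
\end{equation}
The inequality $\|f\|_{L^2(\R^2)}\le\|\nabla f\|_{L^1(\R^2)}$ then gives
$$
\|\sigma^2\xi^2\|_2\le2d\,\|\sigma^2\nabla\xi\|_2+CdX\le Cd(X+d).
$$
Thus
$$
X^2\le\|\sigma^2\xi^2\|_2\,\|\nabla\psi\|_4^2\le Cdq(X+d).
$$
As $q\ge1$, we get $X\le Cdq$, and \eqref{rough} follows from \eqref{rough2}.
\end{proof}

The bound \eqref{rough} is rough, and it will be used only in terms which carry a factor $\nu$. We say that a Jordan curve in $\A$ is \emph{essential} if it is not contractible in $\A$.

\begin{lemma}\label{curves}
There exist numbers $t_1<\dots<t_6$ in $[a+l,b-l]$, with $t_{i+1}-t_i\ge l$, and smooth essential curves $\gamma_1,\dots,\gamma_6$, nested in this order, such that
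$$
\psi|_{\gamma_i}=t_i,\qquad\min_{\gamma_i}|\xi|\le m:=Cd\sqrt e.
$$
\end{lemma}

\begin{proof}
By the coarea formula,
$$
\int_a^b\Big(\int_{\A\cap\{\psi=t\}}|\xi|\,d\mathcal H^1\Big)dt\le\int_\A|\xi||\nabla\psi|\le d\sqrt e.
$$
Using Sard's theorem, we choose a regular value $t_i\in(a+(2i-1)l,\,a+2il)$ at which the inner integral is at most $2d\sqrt e/l$.

The set $\A\cap\{\psi=t_1\}$ is a finite union of disjoint smooth Jordan curves in the interior of $\A$. One of them is essential. Otherwise the two boundary curves of $\A$ could be joined by a path which avoids this set, contrary to the intermediate value theorem. We call this curve $\gamma_1$. The same argument, in the annulus between $\gamma_i$ and the boundary curve on which $\psi=b$, gives $\gamma_{i+1}$. Each $\gamma_i$ encloses some $K_j$, so its length is bounded below by a positive constant depending only on $\Omega$. The bound for the minimum follows.
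\end{proof}

We denote by $\A_{i,k}$ the closed annulus between $\gamma_i$ and $\gamma_k$. The next lemma is the main step. It turns the bound at one point of each curve into a bound at every point of the middle annulus.

\begin{lemma}\label{sup}
We have
$$
M:=\max_{\A_{3,4}}|\xi|\le m+C\sqrt\nu\,d\,q.
$$
\end{lemma}

\begin{proof}
We may assume $M>m$. Since \eqref{vort} is linear in $\xi$, we may also assume that $\xi=M$ at some point $x_0\in\A_{3,4}$. Fix $m<m'<M'<M$ and put $\kappa=M'-m'$.

By Lemma \ref{basic}, there is a smooth simple arc in $\{\xi>M'\}$ which starts from $x_0$ and leaves $\A_{1,6}$. It meets either all of $\gamma_1,\gamma_2,\gamma_3$ or all of $\gamma_4,\gamma_5,\gamma_6$. The two cases are alike, and we consider the first. By Lemma \ref{curves} we have $\xi<m'$ at some point of $\gamma_2$. From this point starts a smooth simple arc in $\{\xi<m'\}$ which leaves $\A_{1,3}$. Hence, for $i=1$ or $i=2$, both arcs meet $\gamma_i$ and $\gamma_{i+1}$. Passing to subarcs, we obtain disjoint arcs
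$$
\ell_+\subset\{\xi>M'\},\qquad\ell_-\subset\{\xi<m'\},
$$
which join $\gamma_i$ to $\gamma_{i+1}$ through the interior of $\A_{i,i+1}$. Together with one arc of $\gamma_i$ and one arc of $\gamma_{i+1}$, they bound a piecewise smooth Jordan domain $\mathcal R\subset\A_{i,i+1}$.

Choose $f\in C_c^\infty((m',M'))$ and $\eta\in C_c^\infty((t_i,t_{i+1}))$ such that
$$
0\le f\le\kappa,\quad|f'|\le C,\quad\int f\ge\frac{\kappa^2}2,\qquad|\eta|+|\eta'|\le C,\quad\int\eta=1.
$$
Let $F$ and $Y$ be the primitives of $f$ and $\eta$ which vanish at $-\infty$, and let $\varphi=f(\xi)\eta(\psi)$. By Green's formula,
\begin{equation}\label{degree}
\int_{\mathcal R}\varphi\,\nabla^\perp\psi\cdot\nabla\xi
=\int_{\mathcal R}dY(\psi)\wedge dF(\xi)
=-\oint_{\partial\mathcal R}F(\xi)\,dY(\psi)=\pm\int f.
\end{equation}
Indeed, $\psi$ is constant on $\gamma_i$ and on $\gamma_{i+1}$, and $F(\xi)=0$ on $\ell_-$. On $\ell_+$ we have $F(\xi)=\int f$, and $Y(\psi)$ takes the values $0$ and $1$ at the two ends.

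Now $\varphi$ vanishes on $\partial\mathcal R$, and its support in $\mathcal R$ lies in $\mathcal B$. Also $|\nabla\varphi|\le C(|\nabla\xi|+\kappa|\nabla\psi|)$. From \eqref{degree}, \eqref{vort} and \eqref{rough} we obtain
$$
\frac{\kappa^2}2\le\nu\Big|\int_{\mathcal R}J\cdot\nabla\varphi\Big|\le C\nu\,dq\,\big(dq+\kappa\sqrt e\big).
$$
Therefore $\kappa\le C(\sqrt\nu+\nu\sqrt e)\,dq\le C\sqrt\nu\,dq$, because $\nu e\le1$. We conclude by letting $m'\to m$ and $M'\to M$.
\end{proof}

\begin{proof}[{\bf End of proof of Proposition \ref{band}}]
Take $\eta\in C_c^\infty((t_3,t_4))$ with $\int\eta=1$ and $|\eta|+|\eta'|\le C$, and let $Y$ be its primitive as above. Let $\zeta=\eta(\psi)$ in $\A_{3,4}$ and $\zeta=0$ elsewhere. Since $Y(\psi)$ equals $0$ on $\gamma_3$ and $1$ on $\gamma_4$,
$$
|G_\A|=\Big|\int_{\A_{3,4}}\dv\big(Y(\psi)V\big)\Big|=\nu\Big|\int\zeta J\cdot\nabla\psi\Big|\le\nu\|\zeta J\|_2\sqrt e.
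$$
By \eqref{cacc1} we have $\|\zeta J\|_2\le CM\sqrt e$. Hence $|G_\A|\le C\nu eM$, and \eqref{head} follows from Lemma \ref{sup}.
\end{proof}

\section{Uniform estimate}\label{s4}

To prove Theorem \ref{uniform}, we must find enough bands to control the right side of \eqref{power}, and keep them away from the axis. Let $\delta>0$ be the smallest distance between two distinct points of $\Q$, and let $h=2^{-N-1}\delta$.

\begin{lemma}\label{select}
Every $u\in\Sol_\nu$ has a band $\A$ of width at least $h$ such that $|\psi|\ge\delta/4$ on $\partial\A$ and
$$
\nu D\le C|G_\A|.
$$
\end{lemma}

\begin{proof}
Let $I=(\alpha,\beta)$ be a bounded component of $\R\setminus\Q$. Set $S(I)=\{j;\ Q_j\ge\beta\}$ if $\alpha\ge0$, and $S(I)=\{j;\ Q_j\le\alpha\}$ if $\beta\le0$. Then \eqref{power} can be written as $\nu D=\sum_I\pm|I|\,G_{S(I)}$. We fix an interval $I$ for which $\nu D\le C|G_{S(I)}|$, and we assume $\alpha\ge0$, the other case being symmetric.

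Let $I'$ be the middle half of $I$. For a regular value $t\in I'$, the set $\{\psi=t\}$ is a finite union of disjoint smooth Jordan curves in $\Sigma$. We call \emph{type} of such a curve the set of indices $j$ for which it encloses $K_j$. For $S\ne\emptyset$, let $T_S$ be the set of regular values in $I'$ at which some curve has type $S$. The sets $T_S$ of diameter at most $h$ are covered by intervals of total length $(2^N-1)h<|I'|$. So there is a regular value $t\in I'$ which belongs to none of them.

Away from the curves of level $t$, the characteristic function of $\{\psi>t\}$ is a sum, with signs, of the characteristic functions of their interiors. We evaluate this identity on $K_1,\dots,K_N$. It shows that the vector $\mathbf 1_{S(I)}\in\R^N$ lies in the span of the vectors $\mathbf 1_S$, where $S$ runs over the nonempty types present at the level $t$. There are only finitely many families of subsets of $\{1,\dots,N\}$, so the coefficients can be chosen bounded in terms of $N$. Hence one of these types satisfies $|G_{S(I)}|\le C|G_S|$.

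By the choice of $t$, the set $T_S$ contains two values $a<b$ with $b-a>h$. The corresponding curves of type $S$ are disjoint and enclose a common $K_j$, so they are nested. The annulus between them meets no $K_j$ with $j\ge1$, because the types agree. It does not meet $K_0$, which is connected and unbounded. This annulus is the required band.
\end{proof}

\begin{lemma}\label{axis}
In the setting {\rm(A)}, let $r_*$ be the minimum of $r$ on $K_1\cup\dots\cup K_N$. On the band of Lemma \ref{select} we have
$$
r\ge\big(r_*^{-1}+32\,\delta^{-2}E\big)^{-1}.
$$
\end{lemma}

\begin{proof}
The minimum of $r$ on $\A$ is attained at a point $(r_0,z_0)$ of the outer curve $\gamma$. We may assume $r_0<r_*$. Since $\gamma$ encloses some $K_j$, it has a point where $r>r_*$. So, for $r_0<R<r_*$, it meets the half circle $\Gamma_R\subset\{r>0\}$ of center $(0,z_0)$ and radius $R$. As $\psi=0$ on the axis,
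$$
\frac{\delta^2}{16}\le\Big(\int_{\Gamma_R}r|u|\,d\mathcal H^1\Big)^2\le2R^2\int_{\Gamma_R}r|u|^2\,d\mathcal H^1.
$$
Dividing by $2R^2$ and integrating in $R$, we get $\frac{\delta^2}{32}(r_0^{-1}-r_*^{-1})\le E$.
\end{proof}

\begin{proof}[{\bf End of proof of Theorem \ref{uniform}}]
Let $\A$ be the band of Lemma \ref{select}, and let $\rho_0$ be a positive lower bound of $\rho$ on $\A$. By Lemma \ref{ineq} we have $E\ge c$ and, with constants depending on $\rho_0$,
$$
d\le C\sqrt D,\qquad e\le CE,\qquad q\le C\sqrt{ED}.
$$
If $\nu E^3$ is small enough, then $\nu e\le1$, and Proposition \ref{band} gives
\begin{equation}\label{closing}
D\le C_1E^{3/2}D^{1/2}+C_1(\nu E^3)^{1/2}D,\qquad C_1=C_1(\Omega,Q,\rho_0).
\end{equation}
If also $C_1(\nu E^3)^{1/2}\le\frac12$, it follows that $D\le4C_1^2E^3$.

When $\inf_\Sigma\rho>0$ we take $\rho_0=\inf_\Sigma\rho$, and both assertions follow. Otherwise Lemma \ref{axis} provides a number $\rho_0$ depending only on $\Omega$, $Q$ and $E_0$. The smallness conditions then hold for $\nu\le\nu_0(\Omega,Q,E_0)$.
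\end{proof}

\section{Nonexistence of the limit}\label{s5}

From now on we are in the setting (A). The relation $\partial_ru_r+u_r/r+\partial_zu_z=0$ gives
\begin{align}
\omega u_z&=\tfrac12\partial_r(u_z^2-u_r^2)-\partial_z(u_ru_z)-\frac{u_r^2}r,\label{idz}\\
\omega u_r&=\frac1r\partial_r(ru_ru_z)+\tfrac12\partial_z(u_z^2-u_r^2).\label{idr}
\end{align}
For $u\in\Sol_\nu$, the equation $\dv V=0$ means that
\begin{equation}\label{weak}
\int\omega\,u\cdot\nabla\varphi=-\nu\int r\omega\,\mathcal L\varphi,\qquad\varphi\in C_c^\infty(\Sigma),
\end{equation}
where $\mathcal L\varphi=\dv(r^{-1}\nabla\varphi)$.

Fix a smooth even function $\theta$, nondecreasing on $[0,\infty)$, with $\theta=0$ on $[0,\frac12]$ and $\theta=1$ on $[1,\infty)$. For $s>0$ we put
$$
\chi_s(t)=\prod_{\tau\in\Q}\theta\Big(\frac{t-\tau}s\Big).
$$
The function $\chi_s(\psi)$ has compact support in $\Sigma$. It plays the role of the cutoff in Kato's boundary corrector \cite{K}, with the advantage that $u\cdot\nabla(\chi_s(\psi))=0$.

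For smooth flows the following proposition is due to Jiu--Xin \cite{JX}. Euler flows of Sobolev class which vanish on the boundary were analyzed by Korobkov--Pileckas--Russo \cite{KPR1,KPR2} through a weak form of Bernoulli's law, and the statement is close to their work. We give a direct proof which does not involve the pressure.

\begin{proposition}\label{liouville}
Let $u=u_re_r+u_ze_z\in H_0^1(\Omega)$ be axisymmetric and divergence-free. If
\begin{equation}\label{euler}
\int\omega\,u\cdot\nabla\varphi=0\qquad\text{for all }\varphi\in C_c^\infty(\Sigma),
\end{equation}
then $u=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{ineq}, the stream function belongs to $H^2(\R^2)$. In particular it is continuous, and $\nabla\psi\in L^p$ for all $p<\infty$. We define $\Q$ and $\chi_s$ by its values on the sets $K_j$. All integrals are taken over $\{r>0\}$. We will use that $u=0$ almost everywhere on each level set of $\psi$.

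Since $\omega u\in L^{4/3}_{\rm loc}(\Sigma)$, we may take $\varphi=z\chi_s(\psi)$ in \eqref{euler}. This gives $\int\chi_s(\psi)\,\omega u_z=0$. Put $\theta_s=\theta(\psi/s)$, which has compact support in $\{r>0\}$. The difference $\theta_s-\chi_s(\psi)$ is bounded by $1$ and is supported in $\{\dist(\psi,\Q\setminus\{0\})\le s\}$. For small $s$ these sets lie in a fixed compact subset of $\{r>0\}$, and they decrease to a finite union of level sets of $\psi$. Hence
\begin{equation}\label{l1}
\lim_{s\to0}\int\theta_s\,\omega u_z=0.
\end{equation}
We insert \eqref{idz} and integrate by parts. Using $u_z\partial_z\theta_s=-u_r\partial_r\theta_s$, we find
\begin{equation}\label{l2}
\int\theta_s\frac{u_r^2}r=-\int\theta_s\,\omega u_z-\frac12\int|u|^2\,\partial_r\theta_s.
\end{equation}

The function $\partial_r|u|^2$ need not be integrable near the axis. To handle the last term we introduce
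$$
g=r\,\partial_r\Big(\frac\psi{r^2}\Big)=u_z-\frac{2\psi}{r^2},\qquad\mu=u_r^2+\min(u_z^2,g^2).
$$
We have $\mu\le|u|^2$ and $\partial_r\theta_s=s^{-1}\theta'(\psi/s)\,ru_z$. At a point where $\partial_r\theta_s<0$, the signs of $\psi$ and $u_z$ are opposite, so that $|g|\ge|u_z|$ and $\mu=|u|^2$. Consequently
\begin{equation}\label{l3}
|u|^2\,\partial_r\theta_s\ge\mu\,\partial_r\theta_s\qquad\text{almost everywhere.}
\end{equation}

Since $u\in H^1_0(\Omega)$, the functions $u_r^2/r$ and $r|\partial_ru|^2$ are integrable. By Lemma \ref{hardy}, $g^2/r$ is integrable too, and $\partial_rg=\partial_ru_z-2g/r$. It follows that $\mu/r$ is integrable, and so is $\partial_r\mu$, because
$$
|\partial_r\mu|\le2|u_r||\partial_ru_r|+2|g|\Big(|\partial_ru_z|+\frac{2|g|}r\Big).
$$
For almost every $z$, the function $\mu(\cdot,z)$ therefore has a limit at $r=0$, and this limit is zero. It also vanishes for large $r$. Thus $\int\partial_r\mu=0$. Moreover $\mu=0$, and hence $\partial_r\mu=0$, almost everywhere on $\{\psi=0\}$. By dominated convergence,
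\begin{equation}\label{l4}
\int\mu\,\partial_r\theta_s=-\int\theta_s\,\partial_r\mu\longrightarrow-\int\partial_r\mu=0\qquad(s\to0).
\end{equation}
Combining \eqref{l1}--\eqref{l4}, we get $\int u_r^2/r\le0$. So $\partial_z\psi=0$, and $\psi=0$ because it has compact support.
\end{proof}

\begin{proof}[{\bf Proof of \eqref{blowup}}]
Suppose that $\nu_n\to0$ and that $u_n\in\Sol_{\nu_n}$ is bounded in $L^2(\Omega)$. By Theorem \ref{uniform}, it is bounded in $H^1_0(\Omega)$. Along a subsequence, $u_n\to u$ weakly in $H^1_0(\Omega)$ and strongly in $L^2(\Omega)$. Passing to the limit in \eqref{weak}, we see that $u$ satisfies \eqref{euler}. Hence $u=0$.

By Lemma \ref{ineq}, the stream functions $\psi_n$ are bounded in $H^2(\R^2)$ and have their supports in a fixed compact set. So they converge uniformly to zero. This contradicts \eqref{flux}.
\end{proof}

The singular behavior is not confined to the wall layers or to the eddies. It affects the pumped fluid itself.

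\begin{corollary}\label{tube}
Let $N=1$ and $h,\rho_0>0$. Let $\nu_n\to0$ and $u_n\in\Sol_{\nu_n}$, and let $\A_n\subset\{r\ge\rho_0\}$ be a band of $u_n$ of width at least $h$. Then $\|u_n\|_{L^4(\A_n)}\to\infty$.
\end{corollary}

\begin{proof}
Otherwise the quantities $e$ and $q$ of Proposition \ref{band} are bounded along a subsequence. Then \eqref{power} and \eqref{head} give $D\le C\sqrt D$ for large $n$. So $D$ is bounded, and $E$ as well, contrary to \eqref{blowup}.
\end{proof}

In particular, consider a smooth Jordan curve in $\Sigma$ around $K_1$. The fields $u_n$ cannot converge uniformly near this curve to a field which is tangent to it and does not vanish on it. Indeed, a fixed tubular neighborhood of the curve would then contain bands of fixed width.

\section{The rate of blow-up}\label{s6}

In this section $\overline\Omega$ does not meet the axis, so that $0<c\le r\le R$ on $\Sigma$ for some $R$. We make Proposition \ref{liouville} quantitative.

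\begin{proposition}\label{quant}
For every $\nu>0$ and every $u\in\Sol_\nu$,
\begin{equation}\label{ED}
E^{15}\le C\nu^4D^{13}.
\end{equation}
\end{proposition}

We first estimate the velocity on the set $Z_s=\{x\in\Sigma;\ \dist(\psi(x),\Q)<s\}$, outside which $\chi_s(\psi)=1$. This set need not be close to the walls.

\begin{lemma}\label{layer}
For all $s>0$,
$$
\int_{Z_s}|\nabla\psi|^2\le Cs\,D^{1/2},\qquad\int_{Z_s}|\nabla\psi|^4\le Cs\,E^{1/2}D.
$$
\end{lemma}

\begin{proof}
Let $T$ be the primitive of the characteristic function of $\{t;\ \dist(t,\Q)<s\}$ with $T(0)=0$. Then $|T|\le2(N+1)s$. Since $\nabla\psi=0$ on $\partial\Sigma$, we have for $k=2$ and $k=4$
$$
\int_{Z_s}|\nabla\psi|^k=-\int_\Sigma T(\psi)\dv\big(|\nabla\psi|^{k-2}\nabla\psi\big)\le Cs\int_\Sigma|\nabla\psi|^{k-2}|\nabla^2\psi|.
$$
We conclude by the Cauchy--Schwarz inequality and Lemma \ref{ineq}.
\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{quant}}]
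Let $H=z(3R^2+r^2)$, so that $\mathcal LH=0$. By \eqref{idz} and \eqref{idr},
$$
\int\omega u_z=-\int\frac{u_r^2}r,\qquad\int r^2\omega u_z=-\int ru_z^2,\qquad\int2rz\,\omega u_r=-\int r(u_z^2-u_r^2).
$$
Adding these relations with the appropriate coefficients, we obtain
\begin{equation}\label{virial}
-\int\omega\,u\cdot\nabla H=\int r\Big(2u_z^2+\Big(\frac{3R^2}{r^2}-1\Big)u_r^2\Big)\ge2E.
\end{equation}

We take $\varphi=H\chi_s(\psi)$ in \eqref{weak}. Then $u\cdot\nabla\varphi=\chi_s(\psi)\,u\cdot\nabla H$, and
$$
\mathcal L\varphi=\chi_s'(\psi)\Big(\frac2r\nabla H\cdot\nabla\psi+H\omega\Big)+\frac Hr\chi_s''(\psi)|\nabla\psi|^2.
$$
Since $|\chi_s'|\le C/s$ and $|\chi_s''|\le C/s^2$, we deduce from \eqref{virial} that
$$
E\le C\int_{Z_s}|\omega||\nabla\psi|+\frac{C\nu}s\int_\Sigma|\omega|\big(|\nabla\psi|+|\omega|\big)+\frac{C\nu}{s^2}\int_{Z_s}|\omega||\nabla\psi|^2.
$$
By Lemma \ref{layer} and the inequality $E\le CD$, this gives
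$$
E\le C_2\big(s^{1/2}D^{3/4}+\nu s^{-1}D+\nu s^{-3/2}E^{1/4}D\big).
$$
We choose $s=(2C_2)^{-2}E^2D^{-3/2}$, so that the first term on the right equals $E/2$. We have $s\le CE^{1/2}$, and hence the second term is bounded by a multiple of the third. Therefore
$$
E\le C\nu s^{-3/2}E^{1/4}D\le C\nu E^{-11/4}D^{13/4},
$$
which is \eqref{ED}.
\end{proof}

\begin{proof}[{\bf End of proof of Theorem \ref{main}}]
The existence of solutions is proved in Appendix \ref{exist}, and \eqref{blowup} was proved in Section \ref{s5}. It remains to prove \eqref{rate}. Let $0<\nu\le1$ and $u\in\Sol_\nu$.

If the smallness condition in \eqref{cubic} fails, then $E\ge c\nu^{-1/3}\ge c\nu^{-1/6}$. If it holds, then $D\le CE^3$, and \eqref{ED} gives $E^{15}\le C\nu^4E^{39}$, that is, $E\ge c\nu^{-1/6}$. In both cases \eqref{ED} yields
$$
D^{13}\ge c\,\nu^{-4}E^{15}\ge c\,\nu^{-13/2}.
$$
Thus $\nu D\ge c\nu^{1/2}$.
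\end{proof}

\appendix

\section{Some inequalities}

\begin{lemma}\label{ineq}
Let $u\in H^1_0(\Omega)$ be a divergence-free field in the setting {\rm(P)} or {\rm(A)}. Then $\rho u=\nabla^\perp\psi$ for a unique compactly supported $\psi\in H^2(\R^2)$. This function vanishes on $K_0$ and is constant on each $K_j$, and
\begin{gather*}
\|\nabla\psi\|^2_{L^2}\le CE,\qquad\|\nabla^2\psi\|^2_{L^2}\le CD,\qquad\|\nabla\psi\|^2_{L^4}\le C\sqrt{ED},\\
\max_j\big|\psi|_{K_j}\big|^2\le CE,\qquad E\le CD.
\end{gather*}
\end{lemma}

\begin{proof}
In the setting (A) we have $D=\int r\,(|\nabla u_r|^2+|\nabla u_z|^2+u_r^2/r^2)$. Hardy's inequality
$$
\int_0^\infty|u|^2\,dr\le4\int_0^\infty r^2|\partial_ru|^2\,dr
$$
shows that $\|\nabla(ru)\|^2_{L^2}\le CD$ and that the trace of $ru$ on the axis is zero. So in both settings $\rho u$ is a compactly supported divergence-free field in $H^1(\R^2)$. This gives the existence of $\psi$, its values outside $\Sigma$, and the first two bounds. The third is Ladyzhenskaya's inequality $\|f\|^2_{L^4}\le C\|f\|_{L^2}\|\nabla f\|_{L^2}$ in $\R^2$. The last two follow from the Poincar\'e inequality for $\psi$ and for $u$, since each $K_j$ has positive area.
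\end{proof}

\begin{lemma}\label{hardy}
Let $f$ be locally absolutely continuous on $(0,\infty)$ and zero for large $r$, with $\int_0^\infty rf'^2\,dr<\infty$. Then $g(r)=f(r)-2r^{-2}\int_0^rtf(t)\,dt$ satisfies
$$
g'=f'-\frac{2g}r,\qquad\int_0^\infty\frac{g^2}r\,dr\le\frac14\int_0^\infty rf'^2\,dr.
$$
\end{lemma}

\begin{proof}
The first relation is a direct computation. Near the origin $f(t)=O(|\log t|^{1/2})$, so an integration by parts gives
$$
g(r)=r^{-2}\int_0^rt^2f'(t)\,dt=\int_0^1\lambda\,(\lambda r)f'(\lambda r)\,d\lambda.
$$
The estimate follows from Minkowski's inequality in $L^2(dr/r)$.
\end{proof}

In Section \ref{s5} this lemma is applied to $f=u_z(\cdot,z)$, for which $\int_0^rtf(t)\,dt=\psi(r,z)$.

\section{The existence of steady solutions}\label{exist}

We check that $\Sol_\nu\ne\emptyset$ by the classical method of Leray and Hopf; see \cite[Chapter IX]{G}. Let $\mathcal V\subset H^1_0(\Omega)$ be the space of divergence-free fields, in the setting under consideration, whose stream function vanishes on all the sets $K_j$.

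For small $\varepsilon>0$, let $k_\varepsilon$ be Hopf's cutoff: it is smooth on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[\varepsilon,\infty)$, and $|k_\varepsilon'(t)|\le\varepsilon/t$. The field
$$
U=\rho^{-1}\nabla^\perp\sum_{j=1}^NQ_j\,k_\varepsilon\big(\dist(\cdot,K_j)\big)
$$
is smooth, divergence-free and compactly supported in $\Omega$. It has the fluxes \eqref{flux}, and $|U|\le C\varepsilon/\dist(\cdot,\partial\Omega)$. By Hardy's inequality,
$$
\Big|\int_\Omega(w\cdot\nabla U)\cdot w\Big|=\Big|\int_\Omega(w\cdot\nabla w)\cdot U\Big|\le C\varepsilon\|\nabla w\|^2_{L^2(\Omega)},\qquad w\in\mathcal V.
$$
We fix $\varepsilon$ with $C\varepsilon\le\nu/2$ and set
$$
\mathcal N(u,v)=\nu\int_\Omega\nabla u:\nabla v+\int_\Omega(u\cdot\nabla u)\cdot v.
$$
Then $\mathcal N(U+w,w)>0$ for all $w\in\mathcal V$ of sufficiently large norm. The Galerkin method gives $u\in U+\mathcal V$ such that $\mathcal N(u,v)=0$ for all $v\in\mathcal V$.

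Let now $v\in C_c^\infty(\Omega)$ be any divergence-free field with support of small diameter. Its fluxes are zero, so in the setting (P) it belongs to $\mathcal V$. In the setting (A), let $\bar v$ be its average over the isometries which fix the axis pointwise. Then $\bar v\in\mathcal V$, and $\mathcal N(u,v)=\mathcal N(u,\bar v)=0$ by the invariance of $u$. Hence $u$ is a weak solution of \eqref{NS} near every point of $\overline\Omega$, with a locally defined pressure. The local regularity theory for the stationary equations in dimensions two and three \cite[Section IX.5]{G} gives $u\in C^\infty(\overline\Omega)$. Thus $u\in\Sol_\nu$.

\end{document}
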